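\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.\/}}{\hfill$\blacksquare$\medskip}

\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Cset{{\mathbb C}}
\def\Fset{{\mathbb F}}
\def\Ascr{{\cal A}}
\def\Bscr{{\cal B}}
\def\Cscr{{\cal C}}
\def\Escr{{\cal E}}
\def\Sscr{{\cal S}}
\def\Tscr{{\cal T}}
\def\Uscr{{\cal U}}
\def\ext{{\rm ext}}
\def\trop{{\rm trop}}

\begin{document}

\begin{center}
{\Large\bf Which sets are bases of tropical Pl\"ucker functions?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small Danilov, Karzanov and Koshevoy constructed a basis for the tropical Pl\"ucker functions on any truncated integer box. They later conjectured, for Boolean cubes, that every basis comes from this one by flips, or equivalently, is a maximal weakly separated collection. We prove this conclusion, on all truncated boxes, for every basis with the tropical Laurent property and for every basis whose minors rationally determine the other minors. Each of these two properties thus characterizes the maximal weakly separated collections. With no extra hypothesis, we classify the bases of all three-dimensional truncated boxes and of all slices of size two. The conjecture is not settled in general. An example shows that it cannot follow from surjectivity of the restriction map alone.

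\medskip
{\em Keywords}\,: Pl\"ucker relation, tropicalization, weak separation, octahedron recurrence, Laurent phenomenon

\medskip
{\em AMS Subject Classification}\, 05E99, 13F60, 14T15
\end{quote}

\parskip=3pt

\section{Introduction}

The maximal minors of a matrix satisfy three-term Pl\"ucker identities. In max-plus arithmetic these become piecewise linear equations, and one may ask which sets of unknowns are free parameters of the resulting system. Danilov, Karzanov and Koshevoy~\cite{DKK1} found one such set for each truncated box. Our subject is the description of all such sets.

For a tuple $a=(a_1,\ldots,a_n)$ of positive integers and an integer $m$, consider the {\em slice}
$$
B=B_m(a):=\{x\in\Zset^n\colon 0\le x\le a,\ |x|=m\},\qquad |x|:=x_1+\ldots+x_n .
$$
Let $1_i$ be the $i$th unit vector, and write $x^{ij}$ for $x+1_i+1_j$. A {\em cortege} is a tuple $(x,i,j,k,\ell)$ with $i<j<k<\ell$ for which the six vectors in the relation
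\begin{equation}\label{eq:TP}
f(x^{ik})+f(x^{j\ell})=\max\{f(x^{ij})+f(x^{k\ell}),\ f(x^{i\ell})+f(x^{jk})\}
\end{equation}
lie in $B$.

\smallskip
{\bf Definition.} A {\em TP-function} is a function $f:B\to\Rset$ satisfying~\eqref{eq:TP} for all corteges; these functions form the set $\Tscr(B)$. A set $\Bscr\subseteq B$ is a {\em basis} if restriction maps $\Tscr(B)$ bijectively onto $\Rset^\Bscr$. The inverse map is then denoted by $\ext$.

\smallskip
Slices are as general as the truncated boxes $B_m^{m'}(a)=\{x\colon 0\le x\le a,\ m\le|x|\le m'\}$ of~\cite{DKK1}. Indeed, appending the coordinate $x_{n+1}:=m'-|x|$ turns such a box into a slice, and the TP3-relations of~\cite{DKK1} into the relations~\eqref{eq:TP} with $\ell=n+1$. In particular, Boolean cubes are slices. The main theorem of~\cite{DKK1} says that an explicit set, the {\em standard basis}, is a basis.

Suppose a basis contains the four vectors on the right of~\eqref{eq:TP} and one of the two on the left. Exchanging the latter for the other left vector is called a {\em flip}; it gives a basis again. Two vectors $x,y\in B$ are {\em weakly separated} if there are no $i<j<k<\ell$ at which the entries of $x-y$ are nonzero and alternate in sign. A set of pairwise weakly separated vectors is a {\em ws-collection}, and ``maximal'' refers to inclusion. For Boolean cubes this is the notion of Leclerc and Zelevinsky~\cite{LZ}.

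For Boolean cubes and hyper-simplexes, the bases reachable from the standard one by flips are exactly the maximal ws-collections~\cite{DKK2,DKK3,OPS}. The paper~\cite{DKK2} also extends its description of such bases by generalized tilings to integer boxes. It calls any other basis {\em wild}, and conjectures that Boolean cubes have none. The existence of further bases for a box was already asked about in~\cite{DKK1}. So the statement one would like to have is
\begin{equation}\label{eq:conj}
\mbox{\em every basis of every slice is a maximal ws-collection.}
\end{equation}
The results just cited construct bases. Ours go in the opposite direction, starting from an arbitrary basis. To state them we need three notions.

\smallskip
{\bf Definition.} A basis $\Bscr$ is {\em convex} if for each $x\in B$ the value $\ext(y)(x)$ is a convex function of $y\in\Rset^\Bscr$.

\smallskip
The tropical Laurent property studied in~\cite{DKK1} asks that each such value be a maximum of integer linear forms, so it implies convexity.

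For the second notion we normalize $a$. If $a_i>m$, then $a_i$ can be lowered without changing $B$. If $a_i>|a|-m$, then $x_i\ge1$ throughout $B$, and we can translate $B$ by $-1_i$. Coordinates with $a_i=0$ can be dropped. So we may assume, whenever convenient, that
\begin{equation}\label{eq:norm}
1\le a_i\le\min\{m,\,|a|-m\}\qquad\mbox{for all $i$}.
\end{equation}
Assuming this, split $\{1,\ldots,|a|\}$ into consecutive {\em blocks} of sizes $a_1,\ldots,a_n$. Let $[x]$ consist of the first $x_i$ elements of the $i$th block, $i=1,\ldots,n$. Let $\Delta_x$ be the minor with column set $[x]$ of an $m\times|a|$ matrix of indeterminates, and let $\Fset$ be the field generated over $\Cset$ by all $\Delta_x$, $x\in B$.

\smallskip
{\bf Definition.} A basis $\Bscr$ is {\em rational} if the minors $\Delta_b$, $b\in\Bscr$, generate $\Fset$.

\smallskip
Finally, regard $1,\ldots,n$ as cyclically ordered; neither the system~\eqref{eq:TP} nor weak separation is affected by a cyclic shift. Cutting the cycle into $r$ arcs and summing the coordinates within each arc maps $B$ onto a slice with $r$ coordinates. We call this map an {\em $r$-contraction}. All bases of a slice $B$ have the same size $N(B)$, the dimension of $\Tscr(B)$.

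\medskip\noindent
{\bf Theorem A} {\em For any slice $B$, and hence for any truncated box, the following properties of a set $\Bscr\subseteq B$ are equivalent:

{\rm(a)} $\Bscr$ is a maximal ws-collection;

{\rm(b)} $\Bscr$ is obtained from the standard basis by flips;

{\rm(c)} $\Bscr$ is a convex basis;

{\rm(d)} $\Bscr$ is a rational basis;

{\rm(e)} $\Bscr$ is a basis, and $|\pi(\Bscr)|=N(\pi(B))$ for every $4$-contraction $\pi$.}

\medskip\noindent
{\bf Theorem B} {\em Statement~\eqref{eq:conj} holds for $B_m(a)$ if $n\le4$, or $m\le2$, or $|a|-m\le2$. In particular, it holds for every truncated box in $\Zset^3$.}

\medskip
The equivalence of (a) and (b), and the fact that they imply (c) and (d), follow from known results by a short reduction. The new part of Theorem~A is that each of (c), (d), (e) forces weak separation. Thus the Laurent phenomenon, whether tropical or algebraic, singles out the maximal ws-collections. It also follows that a subset of $B$ extends to a convex basis if and only if it is weakly separated. This parallels the criterion of~\cite{DKK1} for extension to a normal basis.

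We have neither proved nor disproved~\eqref{eq:conj} in general. By Theorem~A, a wild basis would have to be both non-convex and non-rational. A related question on minimal positivity tests was posed by Scott~\cite{Sc1}. The unistructurality theorem of Cao and Li~\cite{CL} is similar in spirit to the implication (d)$\Rightarrow$(a), but there the set in question is assumed to be a cluster of some cluster structure. On positroid varieties, in contrast, there are clusters of minors that are not weakly separated~\cite{FSB}.

The proof has three stages. First, a maximum principle classifies the bases for $m=2$. Second, we degenerate a slice with four coordinates so that any one of its layers becomes an instance of the case $m=2$. Third, we show that a contraction of a convex basis is again a basis, which reduces any slice to four coordinates.

Section~\ref{sec:ws} contains the reduction to known results. Degenerations and contractions are set up in Section~\ref{sec:deg}, and Theorem~B is proved in Section~\ref{sec:four}. Sections~\ref{sec:convex} and~\ref{sec:rat} treat convex and rational bases. Section~\ref{sec:ex} presents a set that comes close to being a wild basis.

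\section{Weakly separated collections in a slice}\label{sec:ws}

In this section we assume~\eqref{eq:norm} and prove that (a) is equivalent to (b) and implies (d). Let $H$ be the hyper-simplex formed by the $m$-subsets of $\{1,\ldots,|a|\}$. We use three published facts about it.
\begin{itemize}
\item[(F1)] Every maximal ws-collection in $H$ is a basis of $H$ and has $m(|a|-m)+1$ elements \cite{DKK2,DKK3,OPS}.
\item[(F2)] Two maximal ws-collections in $H$ that contain a collection $\Escr$ are connected by flips through maximal ws-collections containing $\Escr$ \cite[Theorem~6.1]{OS}.
\item[(F3)] The minors indexed by a maximal ws-collection in $H$ are algebraically independent, and each maximal minor is a Laurent polynomial in them with nonnegative coefficients \cite{Sc2,OPS,FZ,LS}.
\end{itemize}

Vectors $x,y\in B$ are weakly separated if and only if $[x],[y]$ are. The map $x\mapsto[x]$ sends corteges to corteges, so TP-functions on $H$ pull back to TP-functions on $B$. Put $[B]:=\{[x]\colon x\in B\}$.

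For a nonempty interval $J$ in a block $L$, let $K(J)$ be the cyclic interval of $m-|J|$ elements that starts immediately after $L$. By~\eqref{eq:norm}, it is disjoint from $L$. Let $\Escr$ consist of all sets $E(J):=J\cup K(J)$.

\begin{lemma}\label{lm:E}
A set $I\in H$ is weakly separated from all members of $\Escr$ if and only if $I\in\Escr\cup[B]$.
\end{lemma}
\begin{proof}
Fix a block $L$ and rotate so that $L=[1..r]$. Let $J=[c..d]\subseteq L$.

Suppose $I\cap L=[1..e]$ with $e\ge0$. If $e\ge d$, then $E(J)-I$ lies in the arc $K(J)$. If $e<d$, it lies in the arc from $\max\{c,e+1\}$ to the end of $L\cup K(J)$. In both cases the arc misses $I-E(J)$, so $I$ and $E(J)$ are weakly separated. This covers all $I\in[B]$ and all members of $\Escr$ that come from other blocks. Next let $J'\subseteq L$ be an interval with $|J'|\le|J|$. Then $E(J)-E(J')=J-J'$. Either this is an interval, or $J'\subset J$ and $E(J')-E(J)$ misses $L$. Again the two sets are weakly separated.

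Conversely, let $I\notin\Escr\cup[B]$, and choose $L$ so that $I\cap L$ is not an initial segment. Suppose there are $u<v<w$ in $L$ with $u,w\in I$ and $v\notin I$. Then $|K(\{v\})|=m-1>|I-L|$, so there is $p\in K(\{v\})-I$. The elements $u,v,w,p$ show that $I$ and $E(\{v\})$ are not weakly separated.

Otherwise $I\cap L=[c..d]$ with $c>1$. Put $J:=[c-1..d-1]$. The sets $I-L$ and $K(J)$ have equal sizes and are different, since $I\notin\Escr$. So there are $p\in K(J)-I$ and $q\in I$ located after $L\cup K(J)$. The elements $c-1,d,p,q$ show that $I$ and $E(J)$ are not weakly separated.
\end{proof}

\begin{prop}\label{pr:ws}
The maximal ws-collections in $B$ are exactly the sets obtained from the standard basis by flips. In particular, they are bases.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:E}, the map $\Cscr\mapsto\Escr\cup[\Cscr]$ is a bijection from the maximal ws-collections in $B$ to those in $H$ that contain $\Escr$. A flip preserving $\Escr$ exchanges two sets $[y],[y']$. These are nested within each block, so the four elements in which they differ lie in four different blocks. Hence the flips in $H$ that preserve $\Escr$ are the images of flips in $B$. By (F2), all maximal ws-collections in $B$ are connected by flips. Flips in $H$ preserve the class of maximal ws-collections~\cite{LZ,OPS}, so the same is true in $B$.

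It remains to see that the standard basis $\Sscr$ is a maximal ws-collection. Put the appended coordinate, if there is one, in the first place. The definition of $\Sscr$ in~\cite{DKK1} shows that no $y\in\Sscr$ admits indices $i<j<k<\ell$ with
$$
y_i<a_i,\qquad y_j>0,\qquad y_k<a_k,\qquad y_\ell>0 .
$$
If $x-y$ had signs $+,-,+,-$ at four indices, then $y$ would admit them. So $\Sscr$ is a ws-collection. Let $\Cscr\supseteq\Sscr$ be a maximal one. By (F1), TP-functions on $B$ take arbitrary values on $\Cscr$. Since $\Sscr$ is a basis, $\Cscr=\Sscr$.
\end{proof}

For a nonzero polynomial $P$, let $P^\trop(w)$ be the maximum of $\langle\mu,w\rangle$ over the exponents $\mu$ of its monomials. Put $(P/P')^\trop:=P^\trop-P'^\trop$. This operation turns products into sums. It also turns sums of subtraction-free expressions into maxima.

\begin{prop}\label{pr:laur}
Let $\Cscr$ be a maximal ws-collection in $B$. The minors $\Delta_c$, $c\in\Cscr$, are algebraically independent. Each $\Delta_x$ is a Laurent polynomial $R_x$ in them with nonnegative coefficients, and $f(x)=R_x^\trop(f|_\Cscr)$ for all $f\in\Tscr(B)$.
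\end{prop}
\begin{proof}
Join $\Cscr$ by flips to a maximal ws-collection containing $x$. The three-term identities along this sequence give a subtraction-free expression $R_x$ for $\Delta_x$ in the $\Delta_c$. The relations~\eqref{eq:TP} along the same sequence give the formula for $f(x)$. By (F3) applied to $\Escr\cup[\Cscr]$, the $\Delta_c$ are independent and $R_x$ is a Laurent polynomial with nonnegative coefficients.
\end{proof}

We call $x$ {\em frozen} if it is weakly separated from every vector of $B$.

\begin{lemma}\label{lm:frozen}
Every basis contains all frozen vectors.
\end{lemma}
\begin{proof}
The two vectors on the left of~\eqref{eq:TP} are not weakly separated, so a frozen vector $x$ occurs only on the right, and in at most one of the two sums. Hence the function equal to $-1$ at $x$ and to $0$ elsewhere is a TP-function. It cannot vanish on a basis.
\end{proof}

\section{Degenerations and contractions}\label{sec:deg}

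The set $\Tscr(B)$ is a finite union of closed polyhedral cones. Therefore, for any basis, the map $\ext$ is continuous, piecewise linear and positively homogeneous.

Let $f_0\in\Tscr(B)$. In each relation~\eqref{eq:TP}, keep on the right only those sums that attain the maximum for $f_0$. Denote the set of solutions of this new system by $\Tscr_{f_0}$. If $u\in\Tscr_{f_0}$, then $Mf_0+u\in\Tscr(B)$ for all large $M$.

\begin{lemma}\label{lm:deg}
Let $\Bscr$ be a basis. Then restriction maps $\Tscr_{f_0}$ bijectively onto $\Rset^\Bscr$. The inverse map sends $y$ to $\ext(Mf_0|_\Bscr+y)-Mf_0$, where $M$ is large depending on $y$.
\end{lemma}
\begin{proof}
Injectivity follows by adding $Mf_0$. Put $f:=\ext(Mf_0|_\Bscr+y)$. Then $f/M\to f_0$ as $M\to\infty$. So for large $M$, a sum that is not maximal for $f_0$ is not maximal for $f$. This gives $f-Mf_0\in\Tscr_{f_0}$.
\end{proof}

Now let $\pi(x):=(x_1+x_2,x_3,\ldots,x_n)$ and $B':=\pi(B)$. Every contraction is a composition of such maps and cyclic shifts. We call $(x_1,x_2)$ the {\em head} and $(x_3,\ldots,x_n)$ the {\em tail} of $x$.

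\begin{lemma}\label{lm:U}
The function $f_0(x):=-x_1x_2$ is a TP-function, and $\Tscr_{f_0}$ is the set $\Uscr$ of all functions
$$
u(x)=g(\pi(x))+c(x_1,x_2),
$$
where $g\in\Tscr(B')$ and $c$ is arbitrary.
\end{lemma}
\begin{proof}
For a cortege with $j>2$, any function of the head contributes equally to the three sums in~\eqref{eq:TP}. For a cortege with $(i,j)=(1,2)$, the first sum on the right is less than the other two sums by 1 when $f=f_0$. So $f_0\in\Tscr(B)$, and $\Tscr_{f_0}$ is defined by the relations~\eqref{eq:TP} with $j>2$ together with
\begin{equation}\label{eq:lin}
u(x^{1k})+u(x^{2\ell})=u(x^{1\ell})+u(x^{2k}).
\end{equation}

For fixed $s$, the set $\{x\in B\colon x_1+x_2=s\}$ is the product of a set of heads and a set of tails. The heads are connected by steps $\pm(1_1-1_2)$, and the tails by steps $1_k-1_\ell$. So~\eqref{eq:lin} says precisely that $u=g\circ\pi+c$ for some functions $g$ and $c$. Finally, $\pi$ maps the corteges of $B$ with $j>2$ onto the corteges of $B'$. Hence the remaining relations say that $g\in\Tscr(B')$.
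\end{proof}

\begin{corollary}\label{cor:count}
Let $\Bscr$ be a basis and $\pi$ any contraction. Then a TP-function on $\pi(B)$ is determined by its values on $\pi(\Bscr)$. If $|\pi(\Bscr)|=N(\pi(B))$, then $\pi(\Bscr)$ is a basis.
\end{corollary}
\begin{proof}
Consider one step, as in Lemma~\ref{lm:U}. If $g,g'\in\Tscr(B')$ agree on $\pi(\Bscr)$, then for large $M$ the TP-functions $Mf_0+g\circ\pi$ and $Mf_0+g'\circ\pi$ agree on $\Bscr$. So injectivity of the restriction map passes from $\Bscr$ to $\pi(\Bscr)$, and this step can be iterated.

Put $N:=N(\pi(B))$ and identify $\Tscr(\pi(B))$ with $\Rset^N$ by means of the standard basis. If $|\pi(\Bscr)|=N$, then restriction is a continuous injection $\Rset^N\to\Rset^N$. Its image is open by invariance of domain. Being a cone containing $0$, the image is all of $\Rset^N$.
\end{proof}

\section{Polygons and slices with four coordinates}\label{sec:four}

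Here we prove Theorem~B. By Proposition~\ref{pr:ws}, a weakly separated basis is a maximal ws-collection, since one basis cannot properly contain another. So only weak separation has to be proved.

\subsection{The case $m=2$}

Identify the points of $B_2(1,\ldots,1)$ with the sides and diagonals of a convex $n$-gon. The sides are frozen. The maximal ws-collections are the triangulations, with the sides included. The following argument is reminiscent of the removal of an ear from a Conway--Coxeter frieze.

\begin{prop}\label{pr:polygon}
Every basis for a polygon is a triangulation.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=3$ being trivial. Let $n\ge4$. A basis $\Bscr$ contains all sides by Lemma~\ref{lm:frozen}. Let $f$ be the TP-function equal to $0$ on the sides and to $-1$ on the diagonals in $\Bscr$. Let $pq$ be a pair of vertices at which $f$ attains its maximum over all pairs.

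\medskip\noindent
{\bf Claim.} {\em $f(pj)\ge0$ for every diagonal $pj$.}

\medskip
This is clear for $j=q$. Otherwise let $j'$ be the neighbor of $j$ such that the diagonals $pj$ and $qj'$ cross. Relation~\eqref{eq:TP} gives
$$
f(pj)+f(qj')\ge f(pq)+f(jj')=f(pq)\ge f(qj'),
$$
which proves the Claim.

So $\Bscr$ has no diagonal at $p$. Delete $p$ from the polygon, and delete the two sides at $p$ from $\Bscr$, obtaining a set $\Bscr'$. Any TP-function on the smaller polygon extends to the larger one with arbitrary values on these two sides. To see this, add the two sides to a triangulation of the smaller polygon and use that triangulations are bases. It follows that restriction to $\Bscr'$ is both injective and surjective for the smaller polygon. By induction $\Bscr'$ is a triangulation, and hence so is $\Bscr$.
\end{proof}

In a general slice with $m=2$, the vectors $2\cdot1_i$ are frozen and occur in no relation, so Proposition~\ref{pr:polygon} applies. If $m\le1$ or $n\le3$, then all vectors are frozen. The map $x\mapsto a-x$ preserves both~\eqref{eq:TP} and weak separation, which settles the case $|a|-m\le2$.

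\subsection{The case $n=4$}

Let $\Bscr$ be a basis. The {\em layer} $\Lambda_s:=\{x\in B\colon x_1+x_2=s\}$ is a rectangle $[p_0..p_1]\times[q_0..q_1]$ in the coordinates $(p,q)=(x_1,x_3)$. A {\em staircase} is a path in this rectangle from $(p_0,q_1)$ to $(p_1,q_0)$ with steps $(1,0)$ and $(0,-1)$.

\begin{lemma}\label{lm:stair}
For each nonempty layer, $\Bscr\cap\Lambda_s$ is the vertex set of a staircase.
\end{lemma}
\begin{proof}
The corteges with $x_1+x_2=s-1$ correspond to the unit squares of $\Lambda_s$. For them,~\eqref{eq:TP} reads
\begin{equation}\label{eq:layer}
\begin{split}
u(p+1,q+1)&+u(p,q)\\
&=\max\{u(x^{12})+u(x^{34}),\ u(p+1,q)+u(p,q+1)\},
\end{split}
\end{equation}
where $x^{12}\in\Lambda_{s+1}$ and $x^{34}\in\Lambda_{s-1}$. Hence $f_0(x):=\varphi(x_1+x_2)$ is a TP-function for any concave $\varphi$. Call a function on a layer {\em modular} if it is the sum of a function of $p$ and a function of $q$.

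First take $\varphi$ strictly concave. Then $\Tscr_{f_0}$ consists of the functions that are modular on every layer. By Lemma~\ref{lm:deg}, a modular function on any layer $\Lambda_\sigma$ is determined by its values on $\Bscr\cap\Lambda_\sigma$, and these values are arbitrary. If $\Lambda_s$ is a single row or column, this gives $\Lambda_s\subseteq\Bscr$ and we are done. So assume $p_0<p_1$ and $q_0<q_1$.

Now let the second difference of $\varphi$ be zero at $s$ and negative elsewhere. Then $\Tscr_{f_0}$ consists of the functions that are modular on the other layers and satisfy~\eqref{eq:layer} on $\Lambda_s$. Take any real numbers $\alpha_p$ and $\beta_q$. Prescribe the modular function $\alpha_{x_1-1}+\beta_{x_3}$ on $\Lambda_{s+1}$, and zero on all layers other than $\Lambda_s$ and $\Lambda_{s+1}$. By Lemma~\ref{lm:deg} and the previous paragraph, the system
\begin{equation}\label{eq:ab}
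u(p+1,q+1)+u(p,q)=\max\{\alpha_p+\beta_q,\ u(p+1,q)+u(p,q+1)\}
\end{equation}
has exactly one solution on $\Lambda_s$ with any given values on $\Bscr\cap\Lambda_s$.

Consider a polygon with consecutive vertices $v_{p_0},\ldots,v_{p_1},w_{q_0},\ldots,w_{q_1}$. A TP-function $F$ on it yields a solution $(\alpha,\beta,u)$ of~\eqref{eq:ab}, namely
$$
\alpha_p=F(v_pv_{p+1}),\qquad \beta_q=F(w_qw_{q+1}),\qquad u(p,q)=F(v_pw_q).
$$
This correspondence is bijective. Indeed, a solution is determined by $\alpha$, $\beta$ and the values $u(p_0,q)$ and $u(p,q_0)$, and the segments carrying these data form a triangulation, which is a basis.

Therefore the sides $v_pv_{p+1}$ and $w_qw_{q+1}$, together with the segments $v_pw_q$ for $(p,q)\in\Bscr\cap\Lambda_s$, form a basis for the polygon. By Proposition~\ref{pr:polygon}, they form a triangulation. This means that $\Bscr\cap\Lambda_s$ is a staircase.
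\end{proof}

Put $s:=x_1+x_2$, $t:=x_2+x_3$ and $h:=x_1+x_3$. Let $\Omega$ be the image of $B$ in the $(s,t)$-plane. A staircase runs from the largest value of $t$ on its layer to the smallest. Each step lowers $t$ by 1 and changes $h$ by $\pm1$. After a cyclic shift of the coordinates, Lemma~\ref{lm:stair} gives the same statement with $s$ and $t$ interchanged. Hence $\Bscr$ has exactly one point over each point of $\Omega$, and the values of $h$ over two adjacent points of $\Omega$ differ by 1.

Eliminating $x_2$ from the inequalities $0\le x\le a$ shows that $\Omega$ is given by two-sided bounds on $s$ and on $t$, together with
$$
-a_3\le s-t\le a_1,\qquad m-a_4\le s+t\le m+a_2 .
$$
It follows that any two points $(s,t),(s',t')$ of $\Omega$ are joined by a monotone lattice path in $\Omega$. For example, if $s<s'$ and $t<t'$, then both $(s+1,t)$ and $(s,t+1)$ obey the bounds on $s$, $t$ and $s+t$, and at least one of them obeys the bounds on $s-t$. The other cases are analogous.

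So for $x,y\in\Bscr$ and $z:=x-y$ we have
$$
|z_1+z_3|\le|z_1+z_2|+|z_2+z_3|=\max\{|z_2-z_4|,\ |z_1-z_3|\}.
$$
If the entries of $z$ were nonzero and alternating, the left side would equal both $|z_1|+|z_3|$ and $|z_2|+|z_4|$, and would exceed the right side. Thus $\Bscr$ is weakly separated, and Theorem~B is proved.

\section{Convex bases}\label{sec:convex}

In this section we prove (c)$\Rightarrow$(e)$\Rightarrow$(a). We first show that TP-functions satisfy no linear equation. In the Boolean case the functions used for this are essentially Early's planar basis~\cite{Ea}.

\begin{lemma}\label{lm:span}
The set $\Tscr(B)$ spans the vector space $\Rset^B$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$. For $v\in\Zset^{n-1}$ put
$$
H_p(x):=x_1+\ldots+x_p-v_p,\qquad d_v:=\max\{0,H_1,\ldots,H_{n-1}\}.
$$

We check that $-d_v$ is a TP-function. Fix a cortege. Let $\alpha$ be the largest of the numbers $0$, $H_p(x)$ for $p<i$, and $H_p(x)+2$ for $p\ge\ell$. Let $\beta,\gamma,\delta$ be the maxima of $H_p(x)+1$ over the ranges $i\le p<j$, $j\le p<k$, $k\le p<\ell$, respectively. Then
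$$
\begin{array}{ll}
d_v(x^{ik})=\max\{\alpha,\beta,\gamma,\delta+1\}, & d_v(x^{j\ell})=\max\{\alpha,\beta-1,\gamma,\delta\},\\
d_v(x^{ij})=\max\{\alpha,\beta,\gamma+1,\delta+1\}, & d_v(x^{k\ell})=\max\{\alpha,\beta-1,\gamma-1,\delta\},\\
d_v(x^{i\ell})=\max\{\alpha,\beta,\gamma,\delta\}, & d_v(x^{jk})=\max\{\alpha,\beta-1,\gamma,\delta+1\}.
\end{array}
$$
Let $S_0,S_1,S_2$ be the sums of the three rows, and let $\mu:=\max\{\alpha,\beta,\gamma,\delta\}$.
\begin{itemize}
\item If $\delta=\mu$, then $S_0=S_1=S_2=2\mu+1$.
\item If $\delta<\mu=\max\{\alpha,\gamma\}$, then $S_0=S_2=2\mu\le S_1$.
\item If only $\beta$ equals $\mu$, then $S_0=S_1=2\mu-1\le S_2$.
\end{itemize}
In all cases $S_0=\min\{S_1,S_2\}$, as required.

For $S\subseteq\{1,\ldots,n-1\}$, let $1_S$ be its incidence vector. The difference $d_{v-1_S}(x)-d_v(x)$ is 1 if $H_p(x)=d_v(x)$ for some $p\in S$, and is 0 otherwise. Hence $-\sum_S(-1)^{|S|}d_{v-1_S}$ is the indicator function of the set where $H_1=\ldots=H_{n-1}\ge0$. Subtracting the same function for $v+(1,\ldots,1)$ leaves the indicator function of the single vector with partial sums $v$.
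\end{proof}

\begin{prop}\label{pr:contr}
Any contraction of a convex basis is a convex basis.
\end{prop}
\begin{proof}
It suffices to treat the map $\pi$ of Lemma~\ref{lm:U}. By Lemmas~\ref{lm:deg} and~\ref{lm:U}, each $y\in\Rset^\Bscr$ has a unique extension $u_y\in\Uscr$. For fixed $x$, the value $u_y(x)$ is a convex function of $y$, being a pointwise limit of convex functions.

Every head that occurs in $B$ occurs in $\Bscr$. Otherwise the indicator function of the vectors with this head would be a nonzero member of $\Uscr$ vanishing on $\Bscr$.

Take two heads $\nu,\nu'$ with the same sum. For $u\in\Uscr$, the difference
$$
t(u):=u(\nu',\xi)-u(\nu,\xi)
$$
does not depend on the tail $\xi$. Choosing $\xi$ with $(\nu,\xi)\in\Bscr$ shows that $t(u_y)$ is convex in $y$. Choosing $\xi$ with $(\nu',\xi)\in\Bscr$ shows that it is concave. Since it vanishes at $y=0$, it is linear:
\begin{equation}\label{eq:t}
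t(u)=\sum\nolimits_{b\in\Bscr}\lambda_b\,u(b)\qquad\mbox{for all $u\in\Uscr$}.
\end{equation}
Taking $u=g\circ\pi$ gives $\sum_b\lambda_b\,g(\pi(b))=0$ for all $g\in\Tscr(B')$. By Lemma~\ref{lm:span}, this equality holds for {\em every} function $g$ on $B'$.

Now let $g_0$ be any function on $\pi(\Bscr)$, and put $y:=g_0\circ\pi$. By~\eqref{eq:t}, $t(u_y)=0$ for all pairs $\nu,\nu'$. So in a representation $u_y=g\circ\pi+c$, the function $c$ depends only on $x_1+x_2$. Adding a function of one coordinate preserves~\eqref{eq:TP}, so we may absorb $c$ into $g$. Then $g$ is a TP-function extending $g_0$, and its values are convex functions of $g_0$. It is the only such extension by Corollary~\ref{cor:count}.
\end{proof}

This gives (c)$\Rightarrow$(e). To prove (e)$\Rightarrow$(a), we may assume $n\ge5$ by Theorem~B. Suppose $x,y\in\Bscr$ are not weakly separated, so that $z:=x-y$ has at least four sign changes around the cycle.

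If two cyclically adjacent entries of $z$ do not have strictly opposite signs, then merging them keeps the number of sign changes. If there are no such entries, then $n\ge6$, and after merging any two adjacent entries the other $n-2$ still alternate. Repeating this, we find a 4-contraction $\pi$ such that $\pi(x)$ and $\pi(y)$ are not weakly separated. But $\pi(\Bscr)$ is a basis by (e) and Corollary~\ref{cor:count}. This contradicts Theorem~B.

\section{Rational bases}\label{sec:rat}

It remains to prove (d)$\Rightarrow$(c). The use of unique factorization below follows an idea of Geiss, Leclerc and Schr\"oer~\cite{GLS}.

\begin{prop}\label{pr:rat}
Let $\Bscr$ be a rational basis. Then each $\Delta_x$ is a Laurent polynomial in the $\Delta_b$, $b\in\Bscr$, and $\Bscr$ is convex.
\end{prop}
\begin{proof}
By Proposition~\ref{pr:laur}, $\Fset$ has transcendence degree $N(B)=|\Bscr|$. So its generators $Y_b:=\Delta_b$, $b\in\Bscr$, are algebraically independent.

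Fix a maximal ws-collection $\Cscr$, and put $U_c:=\Delta_c$ for $c\in\Cscr$. The $Y_b$ belong to the Laurent ring $L:=\Cset[U_c^{\pm1}]$, and they define a regular map $Y$ from the torus $(\Cset^*)^\Cscr$ to $\Cset^\Bscr$. Its tropicalization $\psi:\Rset^\Cscr\to\Rset^\Bscr$ is a homeomorphism, since both $\Bscr$ and $\Cscr$ are bases.

Call $w\in\Rset^\Cscr$ {\em generic} if its entries are linearly independent over the rationals. For such $w$, each nonzero element of $L$ has a unique leading monomial, the one whose exponent $\mu$ maximizes $\langle\mu,w\rangle$. Let $\mu_b$ be the leading exponent of $Y_b$. Near $w$ the map $\psi$ is linear with matrix $(\mu_b)$, so this matrix is nonsingular. Hence different monomials in $Y$ have different leading monomials in $U$, and no leading terms cancel. Therefore
\begin{equation}\label{eq:trop}
(R(Y))^\trop(w)=R^\trop(\psi(w))
\end{equation}
for every nonzero rational function $R$, where the left side is computed in the variables $U$. By continuity,~\eqref{eq:trop} holds for all $w$.

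The minors $\Delta_x$ are pairwise non-proportional irreducible polynomials in the matrix entries. Invert the $U_c$ in this polynomial ring. The result is a factorial ring that contains $L$ and has the same units as $L$. So the $Y_b$ with $b\in\Bscr-\Cscr$ are pairwise non-associate primes of $L$.

\medskip\noindent
{\bf Claim.} {\em The Jacobian $J:=\det(U_c\,\partial Y_b/\partial U_c)\in L$ is a nonzero constant multiple of $\prod_{b\in\Bscr}Y_b$.}

\medskip\noindent
{\em Proof of the Claim.} Suppose that $Y_b$ does not divide $J$ for some $b\in\Bscr-\Cscr$. Then $Y$ is a local isomorphism at a general point of the hypersurface $Y_b=0$ in the torus. So it maps a piece of this hypersurface onto an open piece of the corresponding coordinate hyperplane.

Write $U_c=R_c(Y)$. Since $U_c$ has neither zeros nor poles on the torus, $R_c$ has order zero along that hyperplane. In other words, $R_c^\trop(-1_b)=0$, where $1_b$ is the $b$th unit vector of $\Rset^\Bscr$. This holds for all $c$, so~\eqref{eq:trop} gives $\psi^{-1}(-1_b)=0$. That is impossible, as $\psi(0)=0$.

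Thus $J/\prod_b Y_b\in L$. For generic $w$, the leading term of $J$ is $\det(\mu_b)\ne0$ times the product of the leading terms of the $Y_b$. So the quotient has a constant leading term for every generic $w$, and hence is a nonzero constant. This proves the Claim.

\medskip
Now write $\Delta_x=P(Y)/P'(Y)$ in lowest terms. Suppose $P'$ has an irreducible factor $Q$ that is not proportional to a variable.

Assume that $Q(Y)$ has a prime factor in $L$ not associate to any $Y_b$. By the Claim, $Y$ is a local isomorphism at a general point of the hypersurface defined by this factor. So it maps a piece of that hypersurface onto an open piece of the hypersurface $Q=0$. Since $P(Y)=\Delta_xP'(Y)$ and $\Delta_x\in L$, the polynomial $P$ vanishes on this piece. Then $Q$ divides $P$, a contradiction.

Hence $Q(Y)$ is, up to a scalar, a Laurent monomial in the minors indexed by $\Bscr\cup\Cscr$. This is true for {\em every} $\Cscr$. By unique factorization in the ring of matrix entries, each minor that occurs is indexed by a vector that lies in $\Bscr$ or in all maximal ws-collections. A vector of the latter kind is frozen, so it lies in $\Bscr$ by Lemma~\ref{lm:frozen}. Thus $Q(Y)$ is proportional to a monomial in $Y$, contrary to algebraic independence.

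So $\Delta_x=R(Y)$ for a Laurent polynomial $R$. By Proposition~\ref{pr:laur} and~\eqref{eq:trop}, $\ext(y)(x)=R^\trop(y)$, which is a convex function of $y$.
\end{proof}

We have now shown (a)$\Leftrightarrow$(b) and (a)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(e)$\Rightarrow$(a). This completes the proof of Theorem~A. It has a purely algebraic consequence.

\begin{corollary}
Let the minors $\Delta_b$, $b\in\Bscr$, be algebraically independent. Then all $\Delta_x$ are subtraction-free rational expressions in them if and only if $\Bscr$ is a maximal ws-collection.
\end{corollary}
\begin{proof}
The ``if'' part is Proposition~\ref{pr:laur}. Conversely, take a maximal ws-collection $\Cscr$. The minors indexed by $\Bscr$ and those indexed by $\Cscr$ are related by mutually inverse subtraction-free transformations. Their tropicalizations are mutually inverse as well. So $\Bscr$ is a basis, and it is rational.
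\end{proof}

\section{A set that is nearly a wild basis}\label{sec:ex}

The Claim in Proposition~\ref{pr:polygon} uses only the surjectivity of the restriction map and the presence of the frozen vectors. We show that these two properties, even for a set of the right size, do not imply weak separation in general.

Let $B$ consist of the 4-subsets of $\{1,\ldots,9\}$, so that $N(B)=21$. Let $\sigma$ be the shift $i\mapsto i+3\pmod 9$. Let $\Ascr$ be formed by the nine cyclic intervals and the $\sigma$-orbits of $2369$, $2346$, $2349$ and $3479$. Then $|\Ascr|=21$, and its members $2369$ and $3479$ are not weakly separated.

\begin{prop}
Every function $y$ on $\Ascr$ extends to a TP-function. The extension is unique if $y$ satisfies
\begin{equation}\label{eq:cone}
y(1234)+y(2369)\le y(2346)+y(1239)
\end{equation}
and the two shifts of this inequality by $\sigma$. However, $\Ascr$ is not a basis.
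\end{prop}
\begin{proof}
Replace the orbit of $3479$ by that of $1369$, obtaining a set $\Cscr$. Up to $\sigma$, the pairs $I,I'$ of non-frozen members of $\Cscr$ with $|I-I'|>1$ are the following:
\begin{itemize}
\item $I\in\{2346,2349\}$ and $I'=\{3,6,9,i\}$ with $i\in\{1,5,7,8\}$;
\item $I=2346$ and $I'\in\{5679,3567,1689\}$;
\item $I=2349$ and $I'=3567$.
\end{itemize}
In the first two cases the arc from 2 to 4 contains $I-I'$ and misses $I'-I$. In the last case the arc from 9 to 4 does so. Thus $\Cscr$ is a ws-collection of size 21, and hence a basis.

For $f\in\Tscr(B)$ and $r\in\Zset/3\Zset$, denote the values of $f$ on the $\sigma^r$-shifts of
$$
1369,\ \ 3479,\ \ 2369,\ \ 2346,\ \ 1239,\ \ 1234,\ \ 2349,\ \ 1236
$$
by $P_r,Z_r,E_r,K_r,O_r,G_r,T_r,T'_r$, respectively. Fix the values on $\Ascr\cap\Cscr$. We have to study the map $P\mapsto Z$ of $\Rset^3$ to itself. The numbers $T'_r$ are constants, since~\eqref{eq:TP} gives
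\begin{equation}\label{eq:TT}
T_r+T'_r=\max\{K_r+O_r,\ G_r+E_r\}.
\end{equation}

Put $d(i,j):=f(\{3,9,i,j\})-f(\{3,9,6,i\})-f(\{3,9,6,j\})$. By~\eqref{eq:TP}, $d(i,k)=\max\{d(i,j),d(j,k)\}$ whenever $i,j,k$ appear in this order in the sequence $7,8,1,2,4$. Expanding $d(7,4)$ and applying $\sigma$, we get
$$
Z_r=\max\{A_r+P_{r+1},\ \ D_r+P_{r+1}+P_{r+2}-P_r,\ \ C_r+P_{r+2}\},
$$
where
$$
A_r=T'_{r-1}-E_{r-1},\quad C_r=T_r-E_r,\quad D_r=\max\{K_{r-1}-E_{r-1},\,O_r-E_r\}.
$$

Select one of the three terms in each $Z_r$, and form the matrix of their gradients. Its determinant is 4 if all three terms are the middle ones, and 2 if exactly two are. Otherwise it is 1, unless two rows coincide. Two rows coincide only when the last term of some $Z_r$ and the first term of $Z_{r+1}$ are both selected.

Assume~\eqref{eq:cone} and its shifts. At each point $P$ select maximal terms, preferring the middle ones. If the last term of $Z_r$ and the first term of $Z_{r+1}$ were both selected, each would exceed its middle term. Adding these two inequalities would give
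$$
T_r+T'_r-2E_r=C_r+A_{r+1}>D_r+D_{r+1}\ge K_r+O_r-2E_r,
$$
contrary to~\eqref{eq:TT} and~\eqref{eq:cone}. So the selected matrix has a positive determinant at every point.

For $P\ne P'$ we have $Z(P)-Z(P')=J\cdot(P-P')$, where $J$ is the average of the selected matrices along the segment from $P'$ to $P$. By multilinearity in the rows, $\det J$ is a convex combination of the 27 nonnegative determinants above, and a positive one occurs with positive weight. Hence the map $P\mapsto Z$ is injective.

In particular, the map $Z^0$ obtained when all the constants vanish is injective. It is continuous and positively homogeneous, so it is a homeomorphism of $\Rset^3$. For arbitrary constants the difference $Z-Z^0$ is bounded. So for any $z\in\Rset^3$, the map $P\mapsto(Z^0)^{-1}(z-(Z-Z^0)(P))$ has a fixed point by Brouwer's theorem. This proves that every $y$ extends.

Finally, let $f(1234)=2$, and let $f$ vanish on the rest of $\Ascr\cap\Cscr$. Then $A_1=2$, and all other constants $A_r,C_r,D_r$ are zero. Every point $P=(0,\tau,1)$ with $-2\le\tau\le0$ gives $Z=(1,3,0)$. So $\Ascr$ is not a basis.
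\end{proof}

\noindent
{\bf Remark.} The three inequalities~\eqref{eq:cone} hold as soon as the values on the frozen sets $1234$, $4567$ and $1789$ are small enough. So $\Ascr$ behaves as a wild basis over a full-dimensional convex cone of data. A proof of~\eqref{eq:conj} would have to use uniqueness of the extension outside such cones.

\end{document}
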